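\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
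\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[Integer dilation approximation without GCD graphs]{Erd\H os's integer dilation approximation problem without GCD graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koukoulopoulos, Lamzouri and Lichtman showed that if a countable set $\CA\subset\R_{>0}$ has positive upper logarithmic density, then for each $\eps>0$ there are infinitely many pairs of distinct $\alpha,\beta\in\CA$ with $\beta$ within $\eps$ of a positive integer multiple of $\alpha$. We give a short, self-contained proof of their theorem. GCD graphs are replaced by a single inequality for a GCD sum, which follows from the Cauchy--Schwarz inequality applied to an extremal subset.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CA$ be a countable set of positive reals and let $\eps>0$. How large must $\CA$ be to force a solution of
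\begin{equation}\label{eq:problem}
|n\alpha-\beta|<\eps,\qquad \alpha,\beta\in\CA,\quad \alpha\neq\beta,\quad n\in\N\,?
\end{equation}
Erd\H os \cite{Erd48} raised this question in 1948. He suggested that it should be enough to assume either that $\sum_{\alpha\in\CA,\,\alpha\ge2}1/(\alpha\log\alpha)$ diverges, or that
\begin{equation}\label{eq:density}
\limsup_{x\to\infty}\frac1{\log x}\sum_{\alpha\in\CA\cap[1,x]}\frac1\alpha>0 .
\end{equation}
The second suggestion was confirmed by Koukoulopoulos, Lamzouri and Lichtman \cite{KLL}. The purpose of this paper is to give a much simpler proof of their result.

\begin{maintheorem}[Koukoulopoulos--Lamzouri--Lichtman]\label{thm:main}
If a countable set $\CA\subset\R_{>0}$ satisfies \eqref{eq:density} and $\eps>0$, then infinitely many pairs $(\alpha,\beta)$ occur in solutions of \eqref{eq:problem}.
\end{maintheorem}

\begin{rem*}
We prove nothing about Erd\H os's first condition. That question is listed as open in \cite{ABL}, where it is also noted that the recent Markov chain approach to primitive sets has no evident analogue for real numbers.
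\end{rem*}

Two cases of Theorem \ref{thm:main} are much older. If $\CA\subset\N$ and $\eps\le1$, then \eqref{eq:problem} is insoluble exactly when $\CA$ is \emph{primitive}, meaning that none of its elements divides another. Behrend \cite{Be} and Erd\H os \cite{Erd35} showed that \eqref{eq:density} fails for such sets. At the other extreme, Haight \cite{Ha} treated sets in which the ratio of any two distinct elements is irrational.

The difficulty therefore lies in rational ratios with unbounded denominators. In \cite{KLL} they are handled by extending to the rationals the GCD graphs developed for the Duffin--Schaeffer conjecture \cite{KM,KMY}, and by combining these with ideas from \cite{GW,HVW} and a refinement of Behrend's theorem. We know of no other proof. The one below needs only elementary number theory, Parseval's identity, and Mertens' estimate $\prod_{p\le y}(1-1/p)\asymp1/\log(2y)$ for $y\ge1$.

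\subsection{Notation}
The letter $p$ denotes a prime, $v_p$ is the $p$-adic valuation, and $\mu$ and $\phi$ are the functions of M\"obius and Euler. We put $e(u)=e^{2\pi iu}$ and $c\CB=\{c\beta:\beta\in\CB\}$. A set is \emph{$1$-spaced} if any two of its elements differ by at least $1$. Constants implied by $\ll$ are absolute.

\subsection{Ideas behind the proof}
The outer frame is that of \cite{Ha} and \cite{KLL}. If \eqref{eq:problem} is insoluble, the large elements of $\CA$ keep away from the multiples of the small ones. One then uses a second moment to show that the neighborhoods of these multiples leave too little room. From \cite{KLL} we also take the restriction to multipliers free of small primes, which goes back to \cite{Erd35}, and the use of primitivity to separate distant scales. We depart from \cite{KLL} in three ways.

First, in place of GCD graphs we prove that
\begin{equation}\label{eq:model}
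\sum_{a,b\in\CB}\bigg(\frac{\gcd(a,b)}{\operatorname{lcm}(a,b)}\bigg)^{1/4}\ll|\CB|^{3/2}
\qquad\text{for all }\CB\subset\N\cap[X,2X].
\end{equation}
Bondarenko, Hilberdink and Seip \cite{BHS} studied this sum for arbitrary finite sets of integers, where an additional power of $\log|\CB|$ is unavoidable. The plan of our proof of \eqref{eq:model} comes from Koukoulopoulos--Maynard \cite{KM}, in the form given to it by Green--Walker \cite{GW}: in an extremal configuration each $v_p$ is nearly constant, so the set clusters multiplicatively around one number $N$, and one finishes by counting. The ingredient we add is the classical fact that the summand is a positive semidefinite kernel. This reduces the concentration of $v_p$ to the two-variable inequality \eqref{eq:cut}, with no iteration over primes.

Second, the same positivity lets us insert Euler factors into \eqref{eq:model} at no cost. As a result, a crude overlap estimate obtained by M\"obius inversion is enough, and no refinement of Behrend's theorem is needed.

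Third, we bound the second moment only up to a constant, and only at one scale at a time. A weak convergence argument replaces the asymptotic overlap estimates of \cite{KLL} and the construction there of a special subset of $\CA$.

\section{Strategy and main ingredients of the proof of Theorem \ref{thm:main}}

\subsection{First reductions}
Suppose that the theorem fails for some $\CA$ and $\eps$. Delete the finitely many elements that occur in solutions of \eqref{eq:problem}, divide the remaining ones by $\eps$, and discard the element below $1$ if there is one. These operations preserve \eqref{eq:density}. We may therefore assume that $\CA\subset[1,\infty)$ and that
\begin{equation}\label{eq:separated}
|n\alpha-\beta|\ge1\qquad(\alpha,\beta\in\CA,\ \alpha\ne\beta,\ n\in\Z),
\end{equation}
the case $n\le0$ being automatic. Taking $n=1$ shows that $\CA$ is $1$-spaced, so that
\[
\lambda(x)\coloneqq\sum_{\alpha\in\CA\cap[1,x]}\frac1\alpha\ll\log x\qquad(x\ge2).
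\]

\subsection{Mean values and rough multiples}
If $f$ and $g$ are finite sums of bounded measurable periodic functions on $\R$, with arbitrary periods, we write
\[
\langle f,g\rangle=\lim_{T\to\infty}\frac1T\int_0^Tf(u)\overline{g(u)}\dee u,
\qquad\|f\|^2=\langle f,f\rangle,
\qquad\widehat f(\xi)=\langle f,e(\xi\,\cdot)\rangle .
\]
The limit exists, and Parseval's identity holds in the form
\begin{equation}\label{eq:parseval}
\langle f,g\rangle=\sum_{\xi\in\R}\widehat f(\xi)\overline{\widehat g(\xi)} .
\end{equation}
Both facts are clear for trigonometric polynomials. They follow in general because each periodic summand is the mean square limit of its Fourier series. If $f$ has period $L$, then $\widehat f$ is supported on $L^{-1}\Z$.

For $x\ge2$ and $\alpha\in[1,x]$, let
\[
P=\prod_{p\le x^2}p,\qquad
g_\alpha=\frac P{\phi(P)}\sum_{\substack{n\in\Z\\ \gcd(n,P)=1}}\one_{[n\alpha,\,n\alpha+1)},\qquad
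G_x=\sum_{\alpha\in\CA\cap[1,x]}g_\alpha .
\]
We suppress the dependence of $P$ and $g_\alpha$ on $x$. The function $g_\alpha$ has period $\alpha P$, and the intervals defining it are disjoint. Hence
\begin{equation}\label{eq:diagonal}
\widehat g_\alpha(0)=\frac1\alpha
\qquad\text{and}\qquad
\|g_\alpha\|^2=\frac{P}{\alpha\phi(P)}\ll\frac{\log x}\alpha .
\end{equation}
In particular $\widehat G_x(0)=\lambda(x)$. Moreover, \eqref{eq:separated} gives
\begin{equation}\label{eq:vanishing}
G_x=0\quad\text{on }[\beta,\beta+1)\qquad\text{whenever }\beta\in\CA\text{ and }\beta>x .
\end{equation}

\subsection{The second moment}
The correlation of $g_\alpha$ and $g_\beta$ is controlled by two functions of $\alpha/\beta$.

\begin{dfn}[Kernel and weight]
If $\rho=s/t$ with $s,t\in\N$ coprime, we set
\[
K(\rho)=(st)^{-1/4}=\prod_pp^{-|v_p(\rho)|/4}
\qquad\text{and}\qquad
W(\rho)=\prod_{p\mid st}\big(1+3^8p^{-7/8}\big).
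\]
If $\rho>0$ is irrational, we set $K(\rho)=W(\rho)=0$.
\end{dfn}

\begin{lemma}[Overlap estimate]\label{lem:overlap}
For $x\ge2$ and distinct $\alpha,\beta\in[1,x]$, we have
\[
\langle g_\alpha,g_\beta\rangle\ll\frac1{\alpha\beta}+\frac{K(\alpha/\beta)W(\alpha/\beta)}{(\alpha\beta)^{3/4}} .
\]
\end{lemma}

\begin{proposition}[Weighted GCD sums]\label{prop:gcd}
Let $X,Y>0$. For all finite sets of real numbers $\CB\subset[X,2X]$ and $\CC\subset[Y,2Y]$, we have
\[
\sum_{\alpha\in\CB}\sum_{\beta\in\CC}K(\alpha/\beta)W(\alpha/\beta)\ll\big(|\CB|\,|\CC|\big)^{3/4}.
\]
\end{proposition}

We postpone the proofs of these two results and first deduce the theorem from them.

\begin{corollary}\label{cor:moment}
We have $\|G_x\|\ll\log x$ for all $x\ge2$.
\end{corollary}

\begin{proof}
Partition $\CA\cap[1,x]$ into $O(\log x)$ sets $\CA_i\subset[2^i,2^{i+1})$. Since $\CA$ is $1$-spaced, $|\CA_i|\le2^i$. By \eqref{eq:diagonal}, Lemma \ref{lem:overlap} and Proposition \ref{prop:gcd},
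\[
\|G_x\|^2\ll\lambda(x)\log x+\lambda(x)^2+\sum_{i,j}\bigg(\frac{|\CA_i|\,|\CA_j|}{2^i\,2^j}\bigg)^{3/4}\ll(\log x)^2.\qedhere
\]
\end{proof}

\subsection{The Fourier coefficients of $G_x$}
We need the integer case of the theorem, and we include Erd\H os's argument \cite{Erd35} for it.

\begin{lemma}[Behrend, Erd\H os]\label{lem:primitive}
If $\CS\subset\N$ is primitive, then $\sum_{a\in\CS,\,a\le y}1/a=o(\log y)$ as $y\to\infty$.
\end{lemma}

\begin{proof}
To each $a\in\CS$ attach the set of products $am$, where $m\in\N$ has no prime factor $\le a$. These sets are disjoint. Indeed, if $am=bn$ with $a<b$ and $n$ free of primes $\le b$, then $\gcd(a,n)=1$ and so $a\mid b$. Their densities thus sum to at most $1$, and Mertens' estimate gives $\sum_{a\in\CS}1/(a\log 2a)<\infty$. For any fixed $Y$,
\[
\limsup_{y\to\infty}\frac1{\log 2y}\sum_{a\in\CS,\,a\le y}\frac1a\le\sum_{a\in\CS,\,a>Y}\frac1{a\log 2a},
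\]
and the right side tends to $0$ as $Y\to\infty$.
\end{proof}

\begin{lemma}\label{lem:fourier}
For each fixed real $\xi\ne0$, we have $\widehat G_x(\xi)=o(\log x)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
By periodicity, $\widehat g_\alpha(\xi)=0$ unless $\alpha\xi$ is a reduced fraction $b/q$ with $q\mid P$. In that case
\[
\widehat g_\alpha(\xi)=\frac1{\alpha\phi(P)}\sum_{\substack{1\le n\le P\\ \gcd(n,P)=1}}e(-bn/q)\int_0^1e(-\xi u)\dee u .
\]
Each reduced class modulo $q$ contains $\phi(P)/\phi(q)$ of these $n$. By the evaluation of Ramanujan's sum, the sum over $n$ equals $\mu(q)\phi(P)/\phi(q)$. Thus $|\widehat g_\alpha(\xi)|\le1/(\alpha\phi(q))$.

Fix $Q\in\N$ and let $c=Q!\,|\xi|$. If $q\le Q$, then $c\alpha$ belongs to $\CS=\N\cap c\CA$. This set does not depend on $x$, and it is primitive by \eqref{eq:separated}. We obtain
\[
|\widehat G_x(\xi)|\le c\sum_{a\in\CS,\,a\le cx}\frac1a+\lambda(x)\max_{q>Q}\frac1{\phi(q)} .
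\]
Lemma \ref{lem:primitive} now gives $\limsup_{x\to\infty}|\widehat G_x(\xi)|/\log x\ll\max_{q>Q}1/\phi(q)$, and we let $Q\to\infty$.
\end{proof}

\subsection{Deduction of Theorem \ref{thm:main}}
We use the averaging argument familiar from the Banach--Saks theorem. By \eqref{eq:density}, there are $\delta>0$ and an unbounded set $\CX\subset[2,\infty)$ on which $\lambda(x)\ge\delta\log x$. For $x\in\CX$, put
\[
f_x=\frac{G_x}{\lambda(x)}-1 .
\]
Corollary \ref{cor:moment} gives $\|f_x\|\le C$ for some $C=C(\delta)$. We have $\widehat f_x(0)=0$, so Lemma \ref{lem:fourier} shows that $\widehat f_x(\xi)\to0$ for every $\xi\in\R$ as $x\to\infty$ in $\CX$.

It follows that $\langle f_x,f_y\rangle\to0$ for each fixed $y\in\CX$. Indeed, for any finite set $\Xi\subset\R$, identity \eqref{eq:parseval} and the Cauchy--Schwarz inequality give
\[
\limsup_{x\to\infty,\ x\in\CX}|\langle f_x,f_y\rangle|\le C\bigg(\sum_{\xi\notin\Xi}|\widehat f_y(\xi)|^2\bigg)^{1/2},
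\]
and a suitable $\Xi$ makes the right side as small as we please.

Given $J\in\N$, we can therefore choose $x_1<\dots<x_J$ in $\CX$ one after another so that $|\langle f_{x_i},f_{x_j}\rangle|\le1/J$ whenever $i\ne j$. The average $f=(f_{x_1}+\dots+f_{x_J})/J$ then satisfies $\|f\|^2\le(C^2+1)/J$. By \eqref{eq:vanishing}, we have $f=-1$ on $[\beta,\beta+1)$ for every $\beta\in\CA$ with $\beta>x_J$. These intervals are disjoint, so
\[
\limsup_{T\to\infty}\frac{|\CA\cap[1,T]|}T\le\|f\|^2\le\frac{C^2+1}J .
\]
Since $J$ is arbitrary, $|\CA\cap[1,T]|=o(T)$. Partial summation yields $\lambda(x)=o(\log x)$, contrary to \eqref{eq:density}.\qed

\medskip

Two statements remain to be proved. Lemma \ref{lem:overlap} is established in Section \ref{sec:overlap}, and Proposition \ref{prop:gcd} in Section \ref{sec:gcd}.

\section{The overlap estimate}\label{sec:overlap}

Here we prove Lemma \ref{lem:overlap}. The count of residue classes is the one in \cite[Section 3]{KLL}, and is of the type introduced by Pollington and Vaughan \cite{PV}. Sieving as far as $x^2$ makes the exact coincidences $m\alpha=n\beta$ harmless. A cut-off of this kind serves the same purpose in \cite{AEM}; see the account in \cite[Section 2.1]{HM}.

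If $\alpha/\beta$ is irrational, the supports of $\widehat g_\alpha$ and $\widehat g_\beta$ meet only at $0$. Then \eqref{eq:parseval} gives $\langle g_\alpha,g_\beta\rangle=1/(\alpha\beta)$, which is the independence observed by Haight. We may thus assume that $\alpha/\beta=s/t$ in lowest terms. Put
\[
R=\frac s\alpha=\frac t\beta\qquad\text{and}\qquad q=\gcd(st,P).
\]
The number $R$ is the bracket $[\alpha,\beta]$ of \cite{KLL}.

Since $m\alpha-n\beta=(ms-nt)/R$, the intervals $[m\alpha,m\alpha+1)$ and $[n\beta,n\beta+1)$ meet only if the integer $j=ms-nt$ satisfies $|j|<R$. For a given $j$, the solutions of this equation are $(m,n)=(m_j+kt,\,n_j+ks)$ with $k\in\Z$, where $(m_j,n_j)$ is any one solution. The product $g_\alpha g_\beta$ has period $\alpha tP=\beta sP=\alpha\beta RP$, and translation by this period replaces $k$ by $k+P$. By the Chinese remainder theorem,
\begin{equation}\label{eq:local}
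\langle g_\alpha,g_\beta\rangle\le\frac1{\alpha\beta R}\sum_{|j|<R}\ \prod_{p\mid P}\frac{p\,\nu_p(j)}{(p-1)^2},
\end{equation}
where $\nu_p(j)$ is the number of classes $k$ modulo $p$ for which $p\nmid mn$.

If $p\nmid st$, each of the conditions $p\mid m$ and $p\mid n$ defines one class, and the two classes coincide exactly when $p\mid j$. If $p\mid s$, then $p\mid m$ defines one class, while $p\mid n$ is equivalent to $p\mid j$. The case $p\mid t$ is symmetric. Hence
\[
\nu_p(j)=\begin{cases}
p-2&\text{if $p$ divides neither $st$ nor $j$},\\
p-1&\text{if $p$ divides exactly one of them},\\
0&\text{if $p$ divides both}.
\end{cases}
\]
As $p(p-2)\le(p-1)^2$, we deduce from \eqref{eq:local} that
\begin{equation}\label{eq:twoterms}
\alpha\beta\langle g_\alpha,g_\beta\rangle\le\frac{\one_{q=1}}R\cdot\frac P{\phi(P)}
+\frac2R\cdot\frac q{\phi(q)}\sum_{\substack{1\le j\le R\\ \gcd(j,q)=1}}\frac j{\phi(j)} ,
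\end{equation}
the first term coming from $j=0$. We have $st>1$ because $\alpha\ne\beta$. So if $q=1$, then $\max\{s,t\}>x^2$ and $R>x$. The first term is therefore $\ll(\log x)/x\ll1$.

For the second term, M\"obius inversion and the inequality $0\le u-\lfloor u\rfloor\le u^{7/8}$ show that, for all $y>0$,
\[
\sum_{\substack{1\le i\le y\\ \gcd(i,q)=1}}1=\sum_{d\mid q}\mu(d)\lfloor y/d\rfloor\le\frac{\phi(q)}q\,y+y^{7/8}\prod_{p\mid q}\big(1+p^{-7/8}\big).
\]
We write $j/\phi(j)=\sum_{r\mid j}\mu^2(r)/\phi(r)$ and apply this bound with $y=R/r$. Since $\sum_r1/(r^{7/8}\phi(r))$ converges, we find that
\[
\sum_{\substack{1\le j\le R\\ \gcd(j,q)=1}}\frac j{\phi(j)}\ll\frac{\phi(q)}q\,R+R^{7/8}\prod_{p\mid q}\big(1+p^{-7/8}\big).
\]
Inserting this into \eqref{eq:twoterms} and using $p/(p-1)\le1+2p^{-7/8}$, we arrive at
\[
\alpha\beta\langle g_\alpha,g_\beta\rangle\ll1+z,\qquad\text{where}\quad z=R^{-1/8}\prod_{p\mid st}\big(1+2p^{-7/8}\big)^2 .
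\]
Finally, $R^2=st/(\alpha\beta)$, and $(1+2u)^8\le1+3^8u$ for $0\le u\le1$ by convexity. Consequently
\[
z\le1+z^4\le1+(\alpha\beta)^{1/4}K(\alpha/\beta)W(\alpha/\beta),
\]
and Lemma \ref{lem:overlap} follows.\qed

\section{GCD sums and the proof of Proposition \ref{prop:gcd}}\label{sec:gcd}

\subsection{Definitions and positivity}
We first ignore both the weight $W$ and the small primes. They will be restored together in Section \ref{sec:weights}.

\begin{dfn}[GCD sum]
Let $p_0=10^7$, let $\Gamma\subset\Q_{>0}$ be the multiplicative group generated by the primes $p>p_0$, and let $K_0=K\cdot\one_\Gamma$. For finite sets $\CB,\CC\subset\R_{>0}$, we put
\[
S(\CB,\CC)=\sum_{a\in\CB}\sum_{b\in\CC}K_0(a/b)\qquad\text{and}\qquad S(\CB)=S(\CB,\CB).
\]
\end{dfn}

Note that $S(c\CB)=S(\CB)$ for every $c>0$.

\begin{lemma}[Cauchy--Schwarz]\label{lem:cs}
We have $S(\CB,\CC)^2\le S(\CB)S(\CC)$.
\end{lemma}

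\begin{proof}
It is enough to show that the symmetric matrix $(K_0(a/b))$, indexed by $\CB\cup\CC$, is positive semidefinite. It is block diagonal, with one block for each coset of $\Gamma$ that meets $\CB\cup\CC$. Within a block the entries are $K(a/b)$, and after a dilation the indices are positive integers. For these,
\[
K(a/b)=\frac{\gcd(a,b)^{1/2}}{(ab)^{1/4}}=\sum_{d\ge1}\psi(d)\cdot\frac{\one_{d\mid a}}{a^{1/4}}\cdot\frac{\one_{d\mid b}}{b^{1/4}},
\qquad\psi(d)=d^{1/2}\prod_{p\mid d}\big(1-p^{-1/2}\big)>0 .
\]
Each block is thus a sum of positive semidefinite matrices.
\end{proof}

\subsection{The unweighted inequality}

\begin{lemma}\label{lem:core}
If $X>0$ and $\CB\subset[X,2X]$ is finite, then $S(\CB)\le5|\CB|^{3/2}$.
\end{lemma}

\begin{proof}
When $\CB$ is split according to cosets of $\Gamma$, the left side is additive and the right side is superadditive. We may thus assume that $\CB$ is non-empty and lies in one coset. After dilating $\CB$ and $X$, we may assume that $\CB\subset\Gamma$. Lastly, it suffices to treat a non-empty subset $\CC\subseteq\CB$ that maximizes $S(\CC)/|\CC|^{3/2}$. Renaming this subset $\CB$, we have $S(\CB)>0$ and
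\begin{equation}\label{eq:extremal}
S(\CC)\le\big(|\CC|/|\CB|\big)^{3/2}S(\CB)\qquad\text{for all }\CC\subseteq\CB .
\end{equation}

\medskip

\emph{Step 1: each valuation is nearly constant on $\CB$.}
Fix $p>p_0$ and $k\in\Z$. Split $\CB$ into
\[
\CB^-=\{a\in\CB:v_p(a)<k\}\qquad\text{and}\qquad\CB^+=\{b\in\CB:v_p(b)\ge k\},
\]
and write $u=|\CB^-|/|\CB|$ and $w=|\CB^+|/|\CB|=1-u$. For $a\in\CB^-$ and $b\in\CB^+$ we have $v_p(a/b)\le-1$, so that $K_0(a/b)=p^{-1/4}K_0(pa/b)$. By Lemma \ref{lem:cs} and dilation invariance,
\[
S(\CB^-,\CB^+)=p^{-1/4}S(p\CB^-,\CB^+)\le p^{-1/4}\sqrt{S(\CB^-)S(\CB^+)} .
\]
Since $S(\CB)=S(\CB^-)+S(\CB^+)+2S(\CB^-,\CB^+)$, it follows from \eqref{eq:extremal} that
\begin{equation}\label{eq:cut}
1\le u^{3/2}+w^{3/2}+2p^{-1/4}(uw)^{3/4}.
\end{equation}
Now $u^{3/2}=u\sqrt{1-w}\le u-uw/2$, and likewise $w^{3/2}\le w-uw/2$. Thus \eqref{eq:cut} gives $uw\le2p^{-1/4}(uw)^{3/4}$, that is, $uw\le16/p$. Hence $\min\{u,w\}\le32/p$.

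Let $k_p\in\Z$ be a median of $v_p$ on $\CB$, so that each of the inequalities $v_p<k_p$ and $v_p>k_p$ holds on at most half of $\CB$. Taking $k=k_p$ and then $k=k_p+1$, we see that
\begin{equation}\label{eq:exceptional}
\CE_p\coloneqq\{a\in\CB:v_p(a)\ne k_p\}\qquad\text{satisfies}\qquad|\CE_p|\le\frac{64}p\,|\CB| .
\end{equation}

\medskip

\emph{Step 2: the kernel factorizes on most pairs.}
Let $N=\prod_{p>p_0}p^{k_p}$; only finitely many $k_p$ are non-zero. Suppose that $a,b\in\CB$ and that no $\CE_p$ contains both of them. Then, for each prime $p$, at least one of $v_p(a/N)$ and $v_p(b/N)$ vanishes. Hence $K(a/b)=K(a/N)K(b/N)$ for such pairs, and so
\[
S(\CB)\le\bigg(\sum_{a\in\CB}K(a/N)\bigg)^2+\sum_{p>p_0}S(\CE_p).
\]
We have $\sum_{p>p_0}(64/p)^{3/2}\le1024/\sqrt{p_0}<1/2$. By \eqref{eq:extremal} and \eqref{eq:exceptional}, the last sum in the display is therefore at most $S(\CB)/2$. This gives
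\begin{equation}\label{eq:centre}
S(\CB)\le2\bigg(\sum_{a\in\CB}K(a/N)\bigg)^2 .
\end{equation}

\medskip

\emph{Step 3: counting around $N$.}
We use the count from \cite[Lemma 4.1]{GW}. For $a\in\CB$, write $a/N=s/t$ in lowest terms. If $st\le H$, then
\[
s^2=st\cdot\frac aN\le\frac{2HX}N\qquad\text{and}\qquad t^2=st\cdot\frac Na\le\frac{HN}X .
\]
This leaves at most $\sqrt2H$ pairs $(s,t)$, and hence at most $\sqrt2H$ elements $a$. If we list $\CB$ in non-decreasing order of $st$, the $i$-th element must then have $st\ge i/\sqrt2$. Therefore
\[
\sum_{a\in\CB}K(a/N)\le2^{1/8}\sum_{i\le|\CB|}i^{-1/4}\le2^{1/8}\cdot\frac43\,|\CB|^{3/4}\le\frac32\,|\CB|^{3/4}.
\]
Together with \eqref{eq:centre}, this proves the lemma.
\end{proof}

\subsection{Deduction of Proposition \ref{prop:gcd}}\label{sec:weights}
We bound $KW$ by a summable combination of dilates of $K_0$. For primes $p$ and for $d\in\Q_{>0}$, let
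\[
\eta_p=3^8p^{-7/8}+\one_{p\le p_0}\qquad\text{and}\qquad c(d)=K(d)\prod_{p:\,v_p(d)\ne0}\eta_p .
\]
Since $7/8+1/4>1$, we have
\begin{equation}\label{eq:summable}
\sum_{d\in\Q_{>0}}c(d)=\prod_p\bigg(1+\frac{2\eta_p}{p^{1/4}-1}\bigg)<\infty .
\end{equation}

Let $\rho=s/t$ be in lowest terms. Multiplying out the factors of $W(\rho)$ with $p>p_0$ gives $W(\rho)=\sum_\CP\prod_{p\in\CP}\eta_p$. Here $\CP$ runs over the sets of prime divisors of $st$ that contain every prime divisor $\le p_0$. To such a set we attach $d=\prod_{p\in\CP}p^{v_p(\rho)}$. Different sets give different $d$, and we have $\rho/d\in\Gamma$ and $K(\rho)=K(d)K_0(\rho/d)$. Hence
\[
K(\rho)W(\rho)\le\sum_{d\in\Q_{>0}}c(d)K_0(\rho/d),
\]
and this holds trivially for irrational $\rho$ as well. Summing over $\rho=\alpha/\beta$, we obtain
\[
\sum_{\alpha\in\CB}\sum_{\beta\in\CC}K(\alpha/\beta)W(\alpha/\beta)\le\sum_{d\in\Q_{>0}}c(d)S(\CB,d\CC).
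\]
By Lemmas \ref{lem:cs} and \ref{lem:core}, we have $S(\CB,d\CC)\le\sqrt{S(\CB)S(\CC)}\le5(|\CB|\,|\CC|)^{3/4}$ for every $d$. In view of \eqref{eq:summable}, Proposition \ref{prop:gcd} follows, and with it Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{AEM} C. Aistleitner, D. El-Baz and M. Munsch, \emph{Difference sets and the metric theory of small gaps}, Int. Math. Res. Not. IMRN (2023).

\bibitem{ABL} B. Alexeev, K. Barreto, Y. Li, J. D. Lichtman, L. Price, J. I. Shah, Q. Tang and T. Tao, \emph{Primitive sets and von Mangoldt chains: Erd\H os Problem \#1196 and beyond}, arXiv:2605.00301.

\bibitem{Be} F. Behrend, \emph{On sequences of numbers not divisible one by another}, J. London Math. Soc. \textbf{10} (1935), 42--44.

\bibitem{BHS} A. Bondarenko, T. Hilberdink and K. Seip, \emph{G\'al-type GCD sums beyond the critical line}, J. Number Theory \textbf{166} (2016), 93--104; arXiv:1512.03758.

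\bibitem{Erd35} P. Erd\H os, \emph{Note on sequences of integers no one of which is divisible by any other}, J. London Math. Soc. \textbf{10} (1935), 126--128.

\bibitem{Erd48} P. Erd\H os, \emph{On the density of some sequences of integers}, Bull. Amer. Math. Soc. \textbf{54} (1948), 685--692.

\bibitem{GW} B. Green and A. Walker, \emph{Extremal problems for GCDs}, Combin. Probab. Comput. \textbf{30} (2021), 922--929; arXiv:2012.02078.

\bibitem{Ha} J. A. Haight, \emph{On multiples of certain real sequences}, Acta Arith. \textbf{49} (1988), 303--306.

\bibitem{HVW} M. Hauke, S. Vazquez Saez and A. Walker, \emph{Proving the Duffin--Schaeffer conjecture without GCD graphs}, arXiv:2404.15123.

\bibitem{HM} M. Hauke-Treuer and M. Munsch, \emph{Diophantine approximation with restricted denominators, metric gaps, and GCD sums of rough numbers}, arXiv:2611.41149.

\bibitem{KLL} D. Koukoulopoulos, Y. Lamzouri and J. D. Lichtman, \emph{Erd\H os's integer dilation approximation problem and GCD graphs}, arXiv:2502.09539.

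\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. (2) \textbf{192} (2020), 251--307.

\bibitem{KMY} D. Koukoulopoulos, J. Maynard and D. Yang, \emph{An almost sharp quantitative version of the Duffin--Schaeffer conjecture}, arXiv:2404.14628.

\bibitem{PV} A. D. Pollington and R. C. Vaughan, \emph{The $k$-dimensional Duffin and Schaeffer conjecture}, Mathematika \textbf{37} (1990), 190--200.

\end{thebibliography}

\end{document}
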